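\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\mA}{\bs{A}}
\newcommand{\mG}{\bs{G}}
\newcommand{\mH}{\bs{H}}
\newcommand{\mI}{\bs{I}}
\newcommand{\mQ}{\bs{Q}}
\newcommand{\mS}{\bs{S}}
\newcommand{\mU}{\bs{U}}
\newcommand{\mV}{\bs{V}}
\newcommand{\mX}{\bs{X}}
\newcommand{\mY}{\bs{Y}}
\newcommand{\mZ}{\bs{Z}}
\newcommand{\mDel}{\bs{\Delta}}
\newcommand{\mPhi}{\bs{\Phi}}
\newcommand{\ve}{\bs{e}}
\newcommand{\vd}{\bs{d}}
\newcommand{\vx}{\bs{x}}
\newcommand{\vz}{\bs{z}}
\newcommand{\cA}{\mathcal{A}}
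\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTc}{\mathcal{P}_{T^\perp}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title{A Sharp Sampling Theorem for Ensembles of Correlated Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a bank of random modulators must be sampled for nuclear-norm minimization to reconstruct $M$ signals of Nyquist rate $W$ that are linear combinations of $R$ unknown latent signals. Ahmed and Romberg proved that a net rate of order $RW\log^3W$, times a coherence, suffices when every channel is replicated about $\log W$ times. They conjectured that the replication is unnecessary. We show that, without replication, a net rate of $(2+\eps)\mu^2RW$ suffices, where $\mu^2$ is the coherence across channels. The result holds under two size conditions that are weaker than the earlier hypothesis and cannot be dropped. The constant $2$ is optimal: the program fails at $(2-\eps)\mu^2RW$ when the energy is spread evenly over the channels, and it fails at $(1-\eps)\mu^2RW$ for every ensemble. With random mixing and filtering in front of the modulators, every ensemble in a wide range of ranks has its phase transition at $2RW$.
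\end{abstract}

\section{Introduction}

This paper studies the smallest sampling rate at which an ensemble of correlated signals can be reconstructed exactly from randomly modulated samples. We prove a sampling theorem with no logarithmic factor in the rate and with the best possible constant.

Suppose that $M$ sensors output signals of Nyquist rate $W$, all of them linear combinations of $R\ll M$ latent signals. A receiver that knew the combinations would need $RW$ samples per second. Ahmed and Romberg \cite{AR} proposed an architecture that does not need to know them. Each signal is multiplied by a random $\pm1$ waveform, integrated, and sampled at a rate $\Omega<W$, and the ensemble is recovered by nuclear-norm minimization. Their main theorem guarantees recovery from a net rate of order $\vartheta^2RW\log^3W$, where $\vartheta^2$ is the largest of three coherences. One of the logarithms comes from replicating each channel about $\log W$ times, which they believed to be an artifact of the proof.

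We remove the replication, the other two logarithms, and the joint coherence, and we identify the constant that remains. In the worst case over ensembles with channel coherence $\mu^2$, the threshold for the net rate is $2\mu^2RW$.

Sections~\ref{sec:model} and~\ref{sec:components} set up the signal model and the hardware, and review earlier work. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:coh} proves a coherence estimate, Sections~\ref{sec:proof1} and~\ref{sec:key} prove the sampling theorem, and Section~\ref{sec:converse} proves the converses.

\subsection{Notation}
Matrices and vectors are bold, and linear maps on matrices are in script. We write $[N]=\{1,\dots,N\}$, $\ve_i$ for the standard basis vectors, and $^*$ for the adjoint. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_*$. For a map on matrices, $\|\cdot\|$ is the norm induced by $\|\cdot\|_\F$. The letters $C,c$ denote positive absolute constants that may change from line to line.

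\subsection{Signal model}\label{sec:model}
We use the model of \cite{AR}. The signals $x_1(t),\dots,x_M(t)$ are real, have period one, and contain only the frequencies $|f|\le B$. Put $W=2B+1$, divide $[0,1)$ into $W$ equal \emph{chips}, and define $\mX_0\in\R^{M\times W}$ by
\[
X_0[m,\alpha]=\int_{(\alpha-1)/W}^{\alpha/W}x_m(t)\,dt .
\]
Integration over a chip multiplies each Fourier coefficient by a nonzero number. Hence $\mX_0$ determines the ensemble, and its rank $R\ge1$ is the number of linearly independent signals. Theorems~\ref{thm:main} and~\ref{thm:converse} hold for any real $M\times W$ matrix.

As far as we know, the bound of \cite{AR} is the best available for this architecture. Other architectures are studied in \cite{AR2,ASH}, and \cite{LSJR} estimates low-rank matrices from local measurements with a different convex program. The closest progress concerns matrix completion, which corresponds to sampling each channel at random times. There Chen \cite{Chen} removed the joint coherence, and Ding and Chen \cite{DC} reduced the logarithmic factors. Very recently Hariri \cite{Hariri} and Yan et al.\ \cite{Yan} reached the optimal order. For $W\ge M$, the theorem of \cite{Hariri} asks for order $RW\log W$ entries, times a coherence. The logarithm is necessary for entrywise sampling \cite{CT}. Our results show that the modulators avoid it.

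Our proof takes several ideas from this literature. Cand\`es and Tao \cite{CT} expanded the dual certificate in a series and bounded its $k$th term by a trace moment of order inversely proportional to $k$. Hariri \cite{Hariri} evaluates such traces by combining a cumulant expansion, a bound for sums along a closed walk, and a connectivity count; see also \cite{MS} for sums over graphs of matrices. Sections~\ref{sec:walk} and~\ref{sec:momentproof} adapt those three steps.

The estimates in those papers lose a constant for each random factor, so they cannot locate a threshold. We add two ingredients. The first is an exact certificate whose series never returns immediately to the same channel through the column space of $\mX_0$. It is in the spirit of the Onsager correction \cite{DMM}, of non-backtracking expansions \cite{BLM}, and of the distinct-label certificate of \cite{Yan}. The second is an encoding of the terms of the trace, in the tradition of \cite{FK}, which loses only a factor $1+O(\eps)$ for each random factor.

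\subsection{Architectural components}\label{sec:components}
The \emph{modulator} in channel $m$ multiplies the signal by $d_m[\alpha]$ on chip $\alpha$. The $d_m[\alpha]$ are independent uniform signs. An \emph{integrator} and an analog-to-digital converter then produce $\Omega$ samples per second, as in the random demodulator \cite{TLDRB}. Following \cite{AR}, we assume that $K=W/\Omega$ is an integer. Sample $\ell$ covers the \emph{window} $\cB_\ell=\{(\ell-1)K+1,\dots,\ell K\}$.

Two further components appear only in Section~\ref{sec:uniform}. A \emph{mixer} applies a uniformly random orthogonal matrix $\mPhi\in\R^{M\times M}$ across the channels. An \emph{all-pass filter} applies $\mH=\bs{F}^*\operatorname{diag}(\hat h)\bs{F}$ to each channel, where $\bs{F}$ is the unitary discrete Fourier matrix. Here $\hat h(0)$ is a uniform sign, $\hat h(1),\dots,\hat h(B)$ are uniform on the unit circle, and $\hat h(-f)=\overline{\hat h(f)}$. All of these random choices are independent.

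\section{Main Results: Sampling Theorems}\label{sec:main}

\subsection{System model and matrix recovery}
Let $\vd_{m\ell}\in\R^W$ agree with $d_m$ on $\cB_\ell$ and vanish elsewhere. With one modulator per signal, the $M\Omega$ samples are
\[
\bs{y}=\cA(\mX_0),\qquad \cA(\mX)=\{\ve_m^*\mX\vd_{m\ell}:(m,\ell)\in[M]\times[\Omega]\}.
\]
The decoder is the one used in \cite{AR}:
\begin{equation}\label{eq:nnm}
\text{minimize }\|\mX\|_*\quad\text{subject to}\quad\cA(\mX)=\bs{y}.
\end{equation}
Let $\mX_0=\mU\bs{\Sigma}\mV^*$ be the reduced singular value decomposition. The coherences across channels and across time are
\[
\mu^2=\frac MR\max_{m\in[M]}\|\mU^*\ve_m\|_2^2,\qquad
\rho^2=\frac{\Omega}{R}\max_{\ell\in[\Omega]}\sum_{\alpha\in\cB_\ell}\|\mV^*\ve_\alpha\|_2^2 .
\]
Both are at least one. In \cite{AR}, $\vartheta^2=\max(\mu^2,\rho^2,\nu^2)$, where $\nu^2$ is a joint coherence of $\mU\mV^*$ that we do not need. Throughout, $\eps\in(0,1]$, $\delta\in(0,1/2]$, and $L=\log(MW/\delta)$.

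\subsection{Sampling theorem: Exact recovery}

\begin{thm}\label{thm:main}
Let $C_\eps=C\eps^{-33}$ for a sufficiently large absolute constant $C$. Fix $\mX_0$, and suppose that
\begin{equation}\label{eq:size}
M\ge C_\eps\,\mu^2RL\qquad\text{and}\qquad\Omega\ge C_\eps\,\rho^2RL .
\end{equation}
If each channel is sampled at a rate
\begin{equation}\label{eq:rate}
\Omega\ge(2+\eps)\,\mu^2\frac RM W,
\end{equation}
then with probability at least $1-\delta$, the matrix $\mX_0$ is the unique minimizer of \eqref{eq:nnm}.
\end{thm}

Theorem~1 of \cite{AR} assumes $W\ge M$ and $\Omega\ge C_\beta\vartheta^2(R/M)W\log^2W$, with at least $C\log W$ copies of each channel. Since $\Omega\le W$, that rate implies $M\ge C_\beta\mu^2R\log^2W$. Since $M\le W$, it also implies $\Omega\ge C_\beta\rho^2R\log^2W$. Thus, for $\eps=1$, $\delta=W^{-\beta}$ and $C_\beta$ large, the earlier hypothesis implies both \eqref{eq:size} and \eqref{eq:rate}, and one copy of each channel is enough.

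\subsection{Optimality of the sampling rate}

\begin{thm}\label{thm:converse}
Fix $\mX_0$, and let $p$ be the probability that it is a minimizer of \eqref{eq:nnm}.
\begin{enumerate}
\item[(i)] We always have $p\le M\Omega/(\mu^2RW)$. If $M\Omega\le(1-\eps)\mu^2RW$, then $p\le\exp(-c\eps^2\Omega/(\rho^2R))$.
\item[(ii)] Let $M_0$ be the number of nonzero rows of $\mU$. Suppose that $\mu^2M_0/M\le1+\eps/20$ and $\mu^2R/M\le\eps/20$. If $M\Omega\le(2-\eps)\mu^2RW$, then $p\le\exp(-c\eps^4\Omega/\rho^2)$.
\end{enumerate}
\end{thm}

Under \eqref{eq:size}, both exponential bounds are at most $\delta$, and the condition $\mu^2R/M\le\eps/20$ is automatic. So for \emph{every} ensemble that obeys \eqref{eq:size}, the transition in the net rate lies between $(1-\eps)\mu^2RW$ and $(2+\eps)\mu^2RW$. When the nonzero rows of $\mU$ have equal norms we have $\mu^2M_0/M=1$, and the transition is at $2\mu^2RW$. For comparison, dense Gaussian measurements have their transition near $2R(M+W+\sqrt{MW})$ at low rank \cite{DGM,ALMT}, which is about $2RW$ for $M\ll W$. When $\mu=1$, the modulators therefore match them to first order.

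The size conditions \eqref{eq:size} are needed merely for the samples to determine the ensemble. Call $\mX_0$ \emph{ambiguous} if another matrix of rank at most $R$ has the same samples.

\begin{prop}\label{prop:size}
Let $K\ge2$, and let $n$ be a positive integer.
\begin{enumerate}
\item[(i)] If $nR\le M$, there is a $\mU$ with $M/(\mu^2R)=n$ such that, for every $\mV$, the matrix $\mX_0$ is ambiguous with probability at least $1-\exp(-2^{-n}W/3)$.
\item[(ii)] If $nR\le\Omega$, there is a $\mV$ with $\Omega/(\rho^2R)=n$ such that, for every $\mU$, the matrix $\mX_0$ is ambiguous with probability at least $1-\exp(-2^{-n}M)$.
\end{enumerate}
\end{prop}

To keep these probabilities below $\delta$ one needs $M\ge\mu^2R\log_2(W/(6\delta))$ and $\Omega\ge\rho^2R\log_2(M/(2\delta))$. In the setting of \cite{AR}, where $W\ge M$ and $\delta=W^{-\beta}$ with $\beta\ge1$, these match \eqref{eq:size} up to the constant.

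We have not tried to optimize $C_\eps$, and the proof gives a very large value. We also do not locate the transition inside the factor-two interval when the rows of $\mU$ have unequal norms, and we do not treat noise.

\subsection{Uniform sampling architecture}\label{sec:uniform}
With the mixer and the filter in front of the modulators, as in Architecture~4 of \cite{AR} but without replication, the samples are $\cA(\mPhi\mX_0\mH^*)$. Recovering $\mPhi\mX_0\mH^*$ is equivalent to recovering $\mX_0$. The next lemma is a version of \cite[Lemma~1]{AR} that keeps track of the leading constant.

\begin{lem}\label{lem:coh}
Let $\bar R=(\sqrt R+C\sqrt L)^2$. For every fixed $\mX_0$, with probability at least $1-\delta$, the coherences of $\mPhi\mX_0\mH^*$ obey $\mu^2R\le\bar R$ and $\rho^2R\le2\bar R$.
\end{lem}

Applying Theorem~\ref{thm:main} and Theorem~\ref{thm:converse}(ii) conditionally on $\mPhi$ and $\mH$ gives a result with no coherence assumption.

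\begin{cor}\label{cor:uniform}
Fix any $\mX_0$ of rank $R$, and suppose that $\min(M,\Omega)\ge2C_\eps\bar RL$. If $M\Omega\ge(2+\eps)\bar RW$, then \eqref{eq:nnm} recovers $\mPhi\mX_0\mH^*$ with probability at least $1-2\delta$. If $R\ge C\eps^{-2}L$, so that $\bar R\le(1+\eps/20)R$, and if $M\Omega\le(2-\eps)RW$, then it fails with probability at least $1-2\delta$.
\end{cor}

For $L\ll R\ll\min(M,\Omega)/L$, not knowing the correlation structure thus costs this architecture exactly a factor of two. The net rate in \cite[Corollary~1]{AR} is of order $\max(R,\log M)W\log^5W$.

\section{Proof of Lemma~\ref{lem:coh}}\label{sec:coh}
The singular vectors of $\mPhi\mX_0\mH^*$ are $\mPhi\mU$ and $\mH\mV$. The vector $\mPhi^*\ve_m$ is uniform on the sphere. The function $\vx\mapsto\|\mU^*\vx\|_2$ is $1$-Lipschitz, with mean at most $\sqrt{R/M}$. By concentration on the sphere \cite[Theorem~5.1.4]{Ver}, $\|\mU^*\mPhi^*\ve_m\|_2\le(\sqrt R+t)/\sqrt M$ except with probability $2e^{-ct^2}$.

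Row $\alpha$ of $\mH\mV$ is $\sum_f\hat h(f)\bs{c}_f$, where $\bs{c}_f=\overline{F[f,\alpha]}\,\ve_f^*\bs{F}\mV$. Grouping $f$ with $-f$ writes this row as a sum of independent symmetric real vectors $\bs{q}_0,\dots,\bs{q}_B$. For every real unit vector $\vx$,
\[
\sum_{f\ge0}\langle\bs{q}_f,\vx\rangle^2\le2\sum_f|\bs{c}_f\vx|^2=\frac2W .
\]
The matrix with columns $\bs{q}_f$ therefore has spectral norm at most $\sqrt{2/W}$ and Frobenius norm at most $\sqrt{2R/W}$. By symmetry we may multiply the $\bs{q}_f$ by independent signs. Conditionally on the $\bs{q}_f$, \cite[Theorem~6.3.2]{Ver} bounds the norm of the row by $\sqrt{2/W}(\sqrt R+t)$ except with probability $2e^{-ct^2}$. Take $t=C\sqrt L$, apply a union bound over the $M+W$ rows, and sum over the $W/\Omega$ chips of a window.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

\subsection{Preliminaries}
Set
\[
a=\frac{\mu^2R}{M},\qquad b=\frac{\rho^2R}{\Omega},\qquad\theta=2\max(a,b),\qquad\gamma=\frac1{2+\eps}.
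\]
The hypotheses say that $aK\le\gamma$ and $\theta\le2/(C_\eps L)$. Note that $1/M\le a\le1/2$ and $\gamma\ge1/3$. Let $T$ be the space of matrices $\mU\mZ_1^*+\mZ_2\mV^*$. The orthogonal projections onto $T^\perp$ and $T$ are
\[
\PTc(\mX)=(\mI-\mU\mU^*)\mX(\mI-\mV\mV^*),\qquad\PT(\mX)=\mX-\PTc(\mX).
\]
In particular $\|\PTc(\mX)\|\le\|\mX\|$.

\subsection{Sufficient condition for the uniqueness}
We use the criterion of Cand\`es and Recht \cite[Lemma~3.1]{CR}, whose proof applies to any linear map.

\begin{prop}\label{prop:cert}
Suppose that $\cA$ is injective on $T$, and that some $\mY\in\operatorname{Range}(\cA^*)$ obeys $\PT(\mY)=\mU\mV^*$ and $\|\PTc(\mY)\|<1$. Then $\mX_0$ is the unique minimizer of \eqref{eq:nnm}.
\end{prop}

\subsection{A dual certificate for the random modulator}
Let $\mDel$ be the diagonal part of $\mU\mU^*$, so that $\|\mDel\|=a$. Define
\begin{align}
\cG(\mX)&=(\mI-\mDel)^{-1}\big(\cA^*\cA(\mX)-\mX\big),\notag\\
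\cN(\mX)&=\PT(\mX)-\mDel\mX=(\mU\mU^*-\mDel)\mX+\mX\mV\mV^*-\mU\mU^*\mX\mV\mV^*,\label{eq:N}
\end{align}
and put $\cS_k=\cG(\cN\cG)^{k-1}$ for $k\ge1$. The map $\cN$ is a difference of two positive semidefinite contractions, so $\|\cN\|\le1$.

\begin{lem}\label{lem:cert}
Suppose that $\sum_k\|\cS_k\|<\infty$, and let $\cS=\sum_{k\ge1}(-1)^{k-1}\cS_k$. If $\|\cS(\mU\mV^*)\|<1$, then $\mX_0$ is the unique minimizer of \eqref{eq:nnm}.
\end{lem}

\begin{proof}
For $\mQ\in T$, put $\mS=\cS(\mQ)$ and $\mZ=\mQ-\cN(\mS)$. The identity $\cS=\cG-\cG\cN\cS$ gives $\mS=\cG(\mZ)$. Therefore
\[
\cA^*\cA(\mZ)=\mZ+(\mI-\mDel)\mS=\mQ-\PT(\mS)+\mDel\mS+(\mI-\mDel)\mS=\mQ+\PTc(\mS).
\]
Thus $\PT\cA^*$ maps onto $T$, which means that $\cA$ is injective on $T$. For $\mQ=\mU\mV^*$, the matrix $\mY=\cA^*\cA(\mZ)$ meets the conditions of Proposition~\ref{prop:cert}.
\end{proof}

\subsection{Key lemma}
Give each channel $m$ and each chip $\alpha$ a weight,
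\begin{equation}\label{eq:weights}
\omega_m=a,\qquad\omega_\alpha=\|\mV^*\ve_\alpha\|_2^2+\frac{\theta}{2K},\qquad\text{so that}\quad\sum_{\alpha\in\cB_\ell}\omega_\alpha\le\theta .
\end{equation}
Consider a matrix $\mA$ whose rows are indexed by channels or by chips, and likewise its columns. Call it \emph{admissible} if, for all $i$ and $j$,
\[
\|\mA\|\le1,\qquad\sum_{j'}A[i,j']^2\le\omega_i,\qquad\sum_{i'}A[i',j]^2\le\omega_j,\qquad A[i,j]^2\le\omega_i\omega_j .
\]
The matrices $\mU\mU^*$, $\mU\mU^*-\mDel$, $\mV\mV^*$, $\mU\mV^*$ and $\sqrt{a\theta/(2K)}\,\ve_m\ve_\alpha^*$ are admissible, and so are their transposes.

\begin{lem}\label{lem:moment}
Let $\mQ\in\R^{M\times W}$ be fixed and admissible, and put $\mS_k=\cS_k(\mQ)$. Let $k_1,\dots,k_{2q}$ be positive integers with sum $D$, and let $\chi$ be the number of $j\in[q]$ with $k_{2j-1}\ne k_{2j}$. If $0<\tau\le1/2$ and $\theta D\le\tau^{31}$, then
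\[
\big|\E\tr\big(\mS_{k_1}\mS_{k_2}^*\cdots\mS_{k_{2q-1}}\mS_{k_{2q}}^*\big)\big|\le M\,\tau^{\chi}\,(e^{24\tau}\gamma)^{D/2}.
\]
\end{lem}

The proof is in Section~\ref{sec:key}. Informally, the lemma says that the $\mS_k$ are nearly orthogonal, with squared norms at most about $\gamma^k$. The constant $2$ arises because $\sum_{k\ge1}\gamma^k<1$ exactly when $\gamma<1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\tau=\eps/200$ and $r^2=e^{24\tau}\gamma$. Since $e^{24\tau}\le1+0.13\eps$, we have $r^2\le1/2$ and
\begin{equation}\label{eq:eta}
\sum_{k,k'\ge1}r^{k+k'}\tau^{\ind{k\ne k'}}\le\frac{r^2}{1-r^2}+\frac{\tau r^2}{(1-r)^2}\le\frac{1+0.13\eps}{1+0.87\eps}+6\tau\le1-\frac\eps3 .
\end{equation}
For a large absolute constant $C_0$, put
\[
J_0=\lceil C_0\log(2/\eps)\rceil,\qquad J_1=\lceil C_0L\rceil,\qquad q_0=\lceil C_0L/\eps\rceil .
\]
We use Lemma~\ref{lem:moment} only with $D\le\max(2q_0J_0,4J_1)\le C\eps^{-2}L$. The choice of $C_\eps$ ensures that $\theta D\le\tau^{31}$ in this range. Write $\mS_k=\cS_k(\mU\mV^*)$.

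\emph{Low degrees.} Let $\mZ=\sum_{k\le J_0}(-1)^{k-1}\mS_k$. Expanding the product and using \eqref{eq:eta} gives $\E\tr(\mZ\mZ^*)^{q_0}\le M(1-\eps/3)^{q_0}$. By Markov's inequality,
\[
\PP\big(\|\mZ\|>1-\eps/12\big)\le M(1-\eps/6)^{q_0}\le\delta/2 .
\]

\emph{Intermediate degrees.} For $k<J_1$ take $q=\lceil J_1/k\rceil$, so that $J_1\le kq\le2J_1$. Then $\E\tr(\mS_k\mS_k^*)^q\le M2^{-kq}$, and so
\[
\PP\big(\|\mS_k\|>(4/5)^k\big)\le M(25/32)^{J_1}.
\]

\emph{High degrees.} For $J_1\le k<2J_1$, apply the lemma with $q=1$ to each matrix $\sqrt{a\theta/(2K)}\,\ve_m\ve_\alpha^*$. Since $2K/(a\theta)\le WM^2$,
\[
\E\|\cS_k\|^2\le\sum_{m,\alpha}\E\|\cS_k(\ve_m\ve_\alpha^*)\|_\F^2\le M^4W^22^{-k}.
\]
Hence
\begin{equation}\label{eq:high}
\|\cS_k\|\le(4/5)^k/\sqrt R
\end{equation}
except with probability $M^5W^2(25/32)^{J_1}$. Every integer $k\ge J_1$ is a sum of integers in $[J_1,2J_1)$, and $\cS_{k+k'}=\cS_k\cN\cS_{k'}$. So if \eqref{eq:high} holds on $[J_1,2J_1)$, it holds for all $k\ge J_1$. In that case $\sum_k\|\cS_k\|<\infty$. Since $\|\mU\mV^*\|_\F=\sqrt R$, we also get $\|\mS_k\|\le(4/5)^k$ for all $k\ge J_1$.

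The exceptional events of the last two steps have total probability at most $2J_1M^5W^2(25/32)^{J_1}\le\delta/2$. With probability at least $1-\delta$, therefore,
\[
\|\cS(\mU\mV^*)\|\le1-\frac{\eps}{12}+\sum_{k>J_0}(4/5)^k<1,
\]
and Lemma~\ref{lem:cert} applies.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

We expand the trace as a sum over diagrams, count the diagrams, and bound the contribution of each.

\subsection{Diagrams}
Draw $2q$ vertical \emph{chains}. Chain $j$ has $k_j$ \emph{sites}, one for each factor $\cG$ in $\cS_{k_j}$, with the leftmost factor on top. Each site has an upper and a lower \emph{leg}.

When the trace is written out in entries, site $t$ carries a channel $m_t$ and a window $\ell_t$. Its upper and lower legs carry chips $\alpha_t,\alpha_t'\in\cB_{\ell_t}$. The site contributes the factor $\xi_t/(1-\Delta[m_t,m_t])$, where
\[
\xi_t=d_{m_t}[\alpha_t]\,d_{m_t}[\alpha_t']-\ind{\alpha_t=\alpha_t'}.
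\]
The bottom site of each chain also contributes $Q[m_t,\alpha_t']$. The remaining factors belong to $D$ \emph{links} between sites.
\begin{itemize}
\item A site $t$ and the site $u$ just below it are joined by an \emph{inner link}, which contributes an entry of $\cN$. We expand it by \eqref{eq:N}, assigning the link one of three types:
\begin{align*}
\text{type 1:}&\quad(\mU\mU^*-\mDel)[m_t,m_u]\;\ind{\alpha_t'=\alpha_u},\\
\text{type 2:}&\quad\ind{m_t=m_u}\;(\mV\mV^*)[\alpha_t',\alpha_u],\\
\text{type 3:}&\quad-(\mU\mU^*)[m_t,m_u]\;(\mV\mV^*)[\alpha_t',\alpha_u].
\end{align*}
\item The top sites $t,u$ of chains $2j-1$ and $2j$ are joined by a \emph{column link}, which contributes $\ind{\alpha_t=\alpha_u}$.
\item The top sites $t,u$ of chains $2j$ and $2j+1$, taken cyclically, are joined by a \emph{row link}, which contributes $\ind{m_t=m_u}$.
\end{itemize}
Let $I_c$ consist of the type-1 links and the column links. Let $I_r$ consist of the type-2 links and the row links. These two sets are disjoint. Each link of $I_c$ joins two legs, and a leg on no such link is \emph{open}. The open legs are exactly those whose chips index an entry of $\mV\mV^*$ or $\mQ$.

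A \emph{diagram} is a choice of types together with a partition $\pi$ of the $2D$ legs into pairs, subject to two rules:
\begin{enumerate}
\item[(D1)] the two legs of a site are not paired with each other;
\item[(D2)] the two legs of a type-1 link are not paired with each other.
\end{enumerate}
Following pairs and sites alternately traces out cycles, which we call \emph{rings}. Following pairs and links of $I_c$ alternately traces out cycles, which we call \emph{loops}, and paths between open legs, which we call \emph{strands}. The length of a ring is its number of sites, and the length of a loop is its number of links. A diagram with $n$ rings and $\lambda$ loops has \emph{defect}
\[
h=D-n-\lambda .
\]

\subsection{Counting diagrams}

\begin{lem}\label{lem:count}
Every diagram obeys $0\le D/2-\lambda\le h$. For $0<\tau<1$ and $x>0$,
\[
\sum_{\mathrm{diagrams}}(x\tau^{30})^h\le\tau^\chi(1-\tau)^{-2D}e^{2D^2x}.
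\]
\end{lem}

\begin{proof}
An \emph{item} is a site, an inner link, or a column link. There are at most $2D$ items. Call a ring \emph{regular} if it has two sites. Call a loop regular if it consists of one column link or of two type-1 links. An item is regular if it lies on a regular ring or loop. Let $z$ be the number of irregular items.

\emph{Step 1: $z\le6h$.} By (D1), every ring has length $s\ge2$, and $s\le3(s-2)$ when $s\ge3$. So $D/2-n=\sum_{\text{rings}}(s-2)/2$ is at least one sixth of the number of irregular sites.

Give each column link mass $1$ and each inner link mass $1/2$. The total mass is $D/2$. A regular loop has mass $1$. By (D2), an irregular loop has mass $w\ge3/2$, so $w-1\ge w/3$. Hence $D/2-\lambda$ is at least one third of the mass of the irregular links, including those on no loop. It is therefore at least one sixth of their number. Since $h=(D/2-n)+(D/2-\lambda)$, we obtain $z\le6h$ and the first assertion.

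\emph{Step 2: $\chi\le z$.} Suppose that all items of chains $2j-1$ and $2j$ are regular, including the column link between them. Then the upper legs of their top sites are paired. If the upper legs of their $i$th sites are paired, then these two sites form a ring, so their lower legs are paired too. If either chain continues, its next link lies on a loop of two type-1 links. Then the other chain also continues, and the upper legs of the $(i+1)$th sites are paired. By induction, $k_{2j-1}=k_{2j}$.

\emph{Step 3: an encoding.} Label each regular item $0$, each type-2 link $1$, and each type-3 link $2$. On each irregular ring or loop, of length $s$ say, choose one item and label it $3+s$. Label all remaining items $3$. The labels sum to at most $4z$. They determine the types. Moreover, each ring or loop contains an item whose label reveals its length.

Form a multigraph whose vertices are the rings, the loops, and a root. Each of the $D$ pairs is an edge. It joins its ring to its loop, or to the root if the pair lies on a strand. This graph is connected. Indeed, as we move down a chain, the pairs containing two successive legs share a vertex until we reach an open leg, and the pair containing an open leg meets the root. Choose a spanning tree. It has $n+\lambda$ edges, so exactly $h$ pairs lie outside it.

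We claim that the labels and these $h$ pairs determine the diagram. Let $\pi$ and $\pi'$ give the same data. Go through the non-root vertices of the tree of $\pi$, children before parents. We show that all pairs on the current ring or loop belong to $\pi'$. With the exception of the edge to the parent, each such pair lies outside the tree or leads to a child, so it belongs to $\pi'$. These pairs string the $s$ items of the ring or loop into a path. The label of one of these items says that in $\pi'$ it also lies on a ring or loop of length $s$. So $\pi'$ must join the two ends of the path, and this is the remaining pair. Every pair lies on a ring, so $\pi=\pi'$.

\emph{Step 4: summation.} By Steps 1 and 2, $\chi$ plus the sum of the labels is at most $30h$. The sum of $\tau^{\text{sum of labels}}$ over all labelings by nonnegative integers is at most $(1-\tau)^{-2D}$. The number of sets of $h$ disjoint pairs is at most $(2D)^{2h}/(2^hh!)=(2D^2)^h/h!$. Multiplying by $x^h$ and summing over $h$ completes the proof.
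\end{proof}

\subsection{Sums along a closed walk}\label{sec:walk}
The following is a variant of the cycle bound in \cite{Hariri}. It is stated for kernels rather than Gram matrices so that it applies to $\mU\mU^*-\mDel$ without loss.

\begin{lem}\label{lem:walk}
Let $v_0,v_1,\dots,v_N=v_0$ be a closed walk. Each vertex $v$ of the walk has a finite state set $\cX_v$, a positive measure $w_v$ on $\cX_v$, a number $\beta_v>0$, and a function $\phi_v$ on $\cX_v$ with $|\phi_v|\le1$. Each step $i$, from $u=v_{i-1}$ to $v=v_i$, has a kernel $F_i$ on $\cX_u\times\cX_v$ such that
\begin{enumerate}
\item[(a)] $|F_i|\le1$;
\item[(b)] $\|F_i(x,\cdot)\|_{L^2(w_v)}^2\le\beta_v$ and $\|F_i(\cdot,x')\|_{L^2(w_u)}^2\le\beta_u$ for all $x,x'$;
\item[(c)] the integral operator $F_i:L^2(w_u)\to L^2(w_v)$ has norm at most $\sqrt{\beta_u\beta_v}$.
\end{enumerate}
Then
\[
\bigg|\sum_{(x_v)}\prod_vw_v(x_v)\phi_v(x_v)\prod_{i=1}^NF_i(x_{v_{i-1}},x_{v_i})\bigg|\le w_{v_0}(\cX_{v_0})\prod_{v\ne v_0}\beta_v .
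\]
\end{lem}

\begin{proof}
Freeze $x_{v_0}$, and evaluate the sum step by step, starting from the constant function $1$. At step $i$, multiply the current function by $F_i$. If this is the first visit to $v_i\ne v_0$, a new variable $x_{v_i}$ appears, and we also multiply by $\phi_{v_i}$. If the walk never returns to $v_{i-1}\ne v_0$, we integrate out $x_{v_{i-1}}$.

Track the $L^2$ norm of the function in its current variables. If no variable appears or is integrated out, the norm does not grow, by (a). If one appears and none is integrated out, the norm is multiplied by at most $\sqrt{\beta_{v_i}}$, by (b). If one is integrated out and none appears, the factor is at most $\sqrt{\beta_{v_{i-1}}}$, by (b) and Cauchy--Schwarz. If both happen, the factor is at most $\sqrt{\beta_{v_{i-1}}\beta_{v_i}}$, by (c). Each variable appears once and is integrated out once, so the final number is at most $\prod_{v\ne v_0}\beta_v$ in absolute value. Now sum over $x_{v_0}$.
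\end{proof}

\subsection{Proof of Lemma~\ref{lem:moment}}\label{sec:momentproof}

\emph{Step 1: the cumulant expansion.} By the moment--cumulant formula,
\[
\E\prod_t\xi_t=\sum_\sigma\prod_{\cC\in\sigma}\kappa_\cC ,
\]
where $\sigma$ runs over the partitions of the sites and $\kappa_\cC$ is the joint cumulant of $(\xi_t)_{t\in\cC}$. By independence, $\kappa_\cC=0$ unless $(m_t,\ell_t)$ is constant on $\cC$. When it is constant, $\kappa_\cC$ depends only on the chips, and
\[
\kappa_\cC=\sum_{\sigma'}(-1)^{|\sigma'|-1}(|\sigma'|-1)!\prod_{\cC'\in\sigma'}\E\prod_{t\in\cC'}\xi_t ,
\]
where $\sigma'$ runs over the partitions of $\cC$. Each product of expectations is $0$ or $1$. If it is $1$, then the legs of $\cC$ have a pairing that obeys (D1), pairs only equal chips, and has each ring inside one part of $\sigma'$.

For a pairing with $j$ rings, the sum of $(|\sigma'|-1)!$ over all such $\sigma'$ counts the cyclically ordered partitions of $j$ objects. Each of these is obtained by listing the objects, starting with the first, and cutting the list at some of its $j-1$ gaps. So their number is at most $c_j:=2^{j-1}(j-1)!$. It follows that
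\[
\kappa_\cC=\phi_\cC\sum_{\pi_\cC}c_{j(\pi_\cC)}\,\ind{\text{legs paired by $\pi_\cC$ carry equal chips}} .
\]
Here $\pi_\cC$ runs over the pairings of the legs of $\cC$ that obey (D1), $j(\pi_\cC)$ is the number of rings, and $\phi_\cC$ is a function of the chips on $\cC$ with $|\phi_\cC|\le1$.

Substitute this into the trace. If a pair violates (D2), then the two sites of that type-1 link carry the same channel. The term then vanishes, because $\mU\mU^*-\mDel$ has zero diagonal. We obtain
\begin{equation}\label{eq:expand}
\E\tr\big(\mS_{k_1}\mS_{k_2}^*\cdots\mS_{k_{2q}}^*\big)=\sum_{\mathrm{diagrams}}\ \sum_\sigma\Big(\prod_{\cC\in\sigma}c_{n_\cC}\Big)\,\mathrm{val},
\end{equation}
where $\sigma$ now runs over the partitions of the sites into unions of rings, and $n_\cC$ is the number of rings in $\cC$. The number $\mathrm{val}$ depends on the diagram and on $\sigma$. It is the sum of $\prod_\cC\phi_\cC$ times all the deterministic factors, over the indices for which $(m_t,\ell_t)$ is constant on each part and paired legs carry equal chips. Different parts may carry the same indices.

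\emph{Step 2: one term.} Put $g=D-|\sigma|$. We claim that
\begin{equation}\label{eq:val}
|\mathrm{val}|\le M(1-a)^{-D}(aK)^\lambda\,\theta^{g-\lambda}.
\end{equation}
Let $\Gamma$ be the multigraph whose vertices are the parts of $\sigma$ and whose edges are the $D$ links. It is connected, so its cycle space over $\mathbb{F}_2$ has dimension $g+1$. Let $\nu_r$ and $\nu_c$ be the dimensions of the cycle spaces of the spanning subgraphs with edge sets $I_r$ and $I_c$. These two edge sets are disjoint, and the loops are edge-disjoint closed trails in the second subgraph. Hence
\begin{equation}\label{eq:ranks}
\nu_r+\nu_c\le g+1,\qquad\lambda\le\nu_c .
\end{equation}
Call the components of the two subgraphs \emph{row classes} and \emph{column classes}. Their numbers are $|\sigma|-|I_r|+\nu_r$ and $|\sigma|-|I_c|+\nu_c$. The free indices in $\mathrm{val}$ are one channel for each row class, one window for each column class, and one chip in that window for each strand or loop of the class.

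The matrix entries in $\mathrm{val}$ form a single closed walk on the classes. It goes down chain $1$ along the channel indices, across $\mQ$, and up chain $1$ along the chip indices. It crosses the column link, goes down chain $2$ along the chip indices, across $\mQ^*$, and up chain $2$ along the channel indices. It then crosses the row link to chain $3$, and so on. Each matrix met on the way is one step of the walk, and it is admissible. Between two steps the route stays within one class. Every class is visited.

Let $s_v\ge1$ be the number of visits to class $v$. Each visit to a column class accounts for two of its open legs, so the class has exactly $s_v$ strands. There are $2D-2|I_c|$ open legs in all. In the same way, the matrix entries have $2D-2|I_r|$ channel indices in all. Therefore
\begin{equation}\label{eq:visits}
\sum_{\text{row classes}}(s_v-1)=g-\nu_r,\qquad\sum_{\text{column classes}}(s_v-1)=g-\nu_c .
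\end{equation}

We apply Lemma~\ref{lem:walk} with the following data.
\begin{itemize}
\item The state of a row class is its channel. Take $w_v\equiv a^{s_v}$ and $\beta_v=a^{s_v-1}$. Let $\phi_v$ be the product of $(1-a)/(1-\Delta[m_t,m_t])$ over its sites.
\item The state of a column class is its window together with the chips $\alpha_1,\dots,\alpha_{s_v}$ on its strands. Take $w_v=\prod_i\omega_{\alpha_i}$ and $\beta_v=\theta^{s_v-1}$. Let $\phi_v$ be the product of $\phi_\cC$ over its parts, averaged over the chips on its loops.
\item A step with matrix $\mA$ reads an index $i$ from one state and an index $j$ from the next. Its kernel is $A[i,j]/\sqrt{\omega_i\omega_j}$.
\end{itemize}
The chip of each strand is read exactly twice, and the channel of a row class is read $2s_v$ times. So $\mathrm{val}$ equals $\pm(1-a)^{-D}K^\lambda$ times the sum in Lemma~\ref{lem:walk}.

It remains to check (a)--(c). Fix one end of a step, at class $v$. By \eqref{eq:weights}, the states from which that end reads a given index $i$ have measure at most $\beta_v\omega_i$. Conditions (a) and (b) now follow from admissibility. For (c), given $\psi\in L^2(w_v)$, let $\hat\psi[i]$ be $\omega_i^{-1/2}$ times the integral of $\psi$ over those states. Cauchy--Schwarz gives $\|\hat\psi\|_2^2\le\beta_v\|\psi\|^2_{L^2(w_v)}$. The bilinear form of the kernel is $\hat\psi^*\mA\hat\psi'$, and $\|\mA\|\le1$, so (c) holds.

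Start the walk at a row class $v_0$, for which $w_{v_0}(\cX_{v_0})=Ma\beta_{v_0}$. By \eqref{eq:visits}, \eqref{eq:ranks} and $a\le\min(1,\theta)$, the sum is at most
\[
Ma^{1+g-\nu_r}\theta^{g-\nu_c}\le Ma^{\nu_c}\theta^{g-\nu_c}\le Ma^\lambda\theta^{g-\lambda}
\]
in absolute value. This proves \eqref{eq:val}.

\emph{Step 3: all terms.} Fix a diagram. We have $g-\lambda=h+(n-|\sigma|)$. Counting the permutations of the $n$ rings by their cycles gives
\[
\sum_\sigma\theta^{n-|\sigma|}\prod_{\cC\in\sigma}c_{n_\cC}=\prod_{i=1}^{n-1}(1+2\theta i)\le e^{\theta D^2}.
\]
Since $aK\le\gamma$, $\gamma\ge1/3$ and $0\le D/2-\lambda\le h$, we also have $(aK)^\lambda\le\gamma^{D/2}3^h$. Apply Lemma~\ref{lem:count} with $x=3\theta\tau^{-30}$. The absolute value of \eqref{eq:expand} is at most
\[
M(1-a)^{-D}e^{\theta D^2}\gamma^{D/2}\sum_{\mathrm{diagrams}}(3\theta)^h
\le M\tau^\chi\gamma^{D/2}\,(1-a)^{-D}\,e^{\theta D^2}\,(1-\tau)^{-2D}\,e^{6\theta D^2\tau^{-30}}.
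\]
When $\theta D\le\tau^{31}$ and $\tau\le1/2$, the last four factors are at most $e^{\tau D}$, $e^{\tau D}$, $e^{4\tau D}$ and $e^{6\tau D}$. Their product is at most $e^{12\tau D}$, as required.\qed

\section{Proof of Theorem~\ref{thm:converse} and Proposition~\ref{prop:size}}\label{sec:converse}

We keep the notation $a=\mu^2R/M$ and $b=\rho^2R/\Omega$, so that $aK=\mu^2RW/(M\Omega)$. If $\mX_0$ is a minimizer of \eqref{eq:nnm}, then some subgradient of the nuclear norm at $\mX_0$ lies in $\operatorname{Range}(\cA^*)$. That is, there is a matrix
\begin{equation}\label{eq:nec}
\mY=\sum_{m,\ell}z_{m\ell}\,\ve_m\vd_{m\ell}^*\qquad\text{with}\qquad\|\mY\|\le1,\quad\mY\mV=\mU,\quad\mU^*\mY=\mV^*.
\end{equation}
Each row of $\mY$ has norm at most one, so $K\sum_\ell z_{m\ell}^2\le1$ for every $m$.

\subsection{Proof of Theorem~\ref{thm:converse}(i)}
Choose $m$ with $\|\mU^*\ve_m\|_2^2=a$, and let $\vx=\mV\mU^*\ve_m/\sqrt a$, a unit vector. By \eqref{eq:nec},
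\[
\sqrt a=\ve_m^*\mY\vx=\sum_\ell z_{m\ell}\langle\vd_{m\ell},\vx\rangle .
\]
Cauchy--Schwarz gives $\sum_\ell\langle\vd_{m\ell},\vx\rangle^2\ge aK$. The left side has mean one, so Markov's inequality gives $p\le1/(aK)$.

The terms of this sum are independent. The $\ell$th has subexponential norm at most $Cb_\ell$, where $b_\ell=\sum_{\alpha\in\cB_\ell}x[\alpha]^2\le b$ and $\sum_\ell b_\ell=1$. The hypothesis of the second bound implies $aK\ge1+\eps$. Bernstein's inequality \cite[Theorem~2.8.1]{Ver} then gives $p\le\exp(-c\eps^2/b)$.\qed

\subsection{Proof of Theorem~\ref{thm:converse}(ii)}
Put $t=\eps/20$. The hypotheses give
\[
aM_0\le(1+t)R,\qquad a\le t,\qquad aK\ge\frac1{2-\eps}\ge\frac12+5t .
\]
Keep only the $M_0$ channels in which $\mU$ has a nonzero row. Let $\mA_\ell$ be the $M_0\times RK$ matrix with entry $U[m,r]d_m[\alpha]$ in row $m$ and column $(r,\alpha)\in[R]\times\cB_\ell$. Let $\vx_\ell$ have entries $V[\alpha,r]$, and let $\vz_\ell=(z_{m\ell})_m$. Then $\mU^*\mY=\mV^*$ says that $\mA_\ell^*\vz_\ell=\vx_\ell$ for every $\ell$. Define
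\[
\mG_\ell=(t\mI+\mA_\ell^*\mA_\ell)^{-1},\qquad Z_\ell=\vx_\ell^*\mG_\ell\vx_\ell .
\]
Since $\mA_\ell\mG_\ell\mA_\ell^*\preceq\mI$, the existence of $\mY$ implies
\begin{equation}\label{eq:Zsmall}
\sum_\ell Z_\ell\le\sum_\ell\|\vz_\ell\|_2^2\le\frac{M_0}{K}\le(1+t)(2-\eps)R\le\Big(2-\frac\eps2\Big)R .
\end{equation}

We now bound the mean of the left side from below. The law of $\mA_\ell$ is invariant under signed permutations of the chips, and it does not depend on $\ell$. Hence $\E\mG_\ell=\bs{\Lambda}\otimes\mI_K$ for one $R\times R$ matrix $\bs{\Lambda}$. Put $s=\tr\bs{\Lambda}/R$. Then $\E\tr\mG_\ell=RKs$, and $\mV^*\mV=\mI$ gives $\E\sum_\ell Z_\ell=Rs$.

Fix $\ell$ and a chip $\alpha\in\cB_\ell$. Let $\bs{c}_r$ be column $(r,\alpha)$ of $\mA_\ell$, and let $\bs{B}$ consist of the $R(K-1)$ columns that belong to the other chips. Put $\bs{\Xi}=t(t\mI+\bs{B}\bs{B}^*)^{-1}$, which is independent of the $\bs{c}_r$. For a positive definite matrix, a principal submatrix of the inverse dominates the inverse of the corresponding principal submatrix. Together with the Schur complement formula, this gives
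\[
G_\ell[(r,\alpha),(r,\alpha)]\ge\frac1{t+\bs{c}_r^*\bs{\Xi}\bs{c}_r}
\]
and
\[
\tr\bs{\Xi}=M_0-R(K-1)+t\tr(t\mI+\bs{B}^*\bs{B})^{-1}\le M_0-R(K-1)+t\tr\mG_\ell .
\]
Also $\E\sum_r\bs{c}_r^*\bs{\Xi}\bs{c}_r=\sum_m\|\mU^*\ve_m\|_2^2\,\E\,\Xi[m,m]\le a\E\tr\bs{\Xi}$. Averaging over $r$ and applying Jensen's inequality yields
\[
\frac1s\le t+\frac{aM_0}{R}+a-aK(1-ts).
\]
If $s<2$, the right side is at most $1+3t-(\frac12+5t)(1-2t)=\frac12-t+10t^2\le\frac12$, which is a contradiction. So $s\ge2$.

The $Z_\ell$ are independent, $0\le Z_\ell\le\|\vx_\ell\|_2^2/t$, and $\sum_\ell\|\vx_\ell\|_2^4\le bR$. By Hoeffding's inequality, the event that $\sum_\ell Z_\ell\le(2-\eps/2)R$ has probability at most
\[
\exp\Big(-\frac{2(\eps R/2)^2t^2}{bR}\Big)=\exp\Big(-\frac{\eps^4\Omega}{800\rho^2}\Big).
\]
In view of \eqref{eq:Zsmall}, this bounds $p$.\qed

\subsection{Proof of Proposition~\ref{prop:size}}
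We use block examples like those of \cite{CT}.

(i) Let the columns of $\mU$ be the normalized indicators of disjoint sets of $n$ channels, and let $\bs{u}$ be the first column. Choose $\lfloor K/2\rfloor$ disjoint pairs of chips in each window, which gives at least $W/3$ pairs. For each pair $(\alpha,\alpha')$, consider the event that $d_m[\alpha]=d_m[\alpha']$ for all $m$ in the support of $\bs{u}$. These events are independent, and each has probability $2^{-n}$. If one occurs, then $\mX_0+\bs{u}(\ve_\alpha-\ve_{\alpha'})^*$ has rank at most $R$ and the same samples as $\mX_0$.

(ii) Assign disjoint sets of $n$ windows to the columns of $\mV$. Let each column equal $1/\sqrt{2n}$ on the first two chips of each of its windows, and zero elsewhere. Let $\bs{v}$ be the first column. For each $m$, consider the event that $\langle\vd_{m\ell},\bs{v}\rangle=0$ for all $\ell$. These $M$ events are independent, and each has probability $2^{-n}$. If one occurs, then $\mX_0+\ve_m\bs{v}^*$ has rank at most $R$ and the same samples as $\mX_0$.\qed

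\medskip
In both examples the perturbation lies in $T\cap\operatorname{Null}(\cA)$. For a generic choice of the free factor ($\mV$ in the first case, $\mU$ in the second), it is not orthogonal to $\mU\mV^*$. Then no matrix $\mY$ satisfies \eqref{eq:nec}, so the program \eqref{eq:nnm} itself fails on these events.

\end{document}
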